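\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[utf8]{inputenc}

\newcommand{\ZB}{\mathbb{Z}}
\newcommand{\DB}{\mathbb{D}}
\newcommand{\RB}{\mathbb{R}}
\newcommand{\TB}{\mathbb{T}}
\newcommand{\CB}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\DC}{\mathcal{D}}
\newcommand{\EC}{\mathcal{E}}
\newcommand{\HC}{\mathcal{H}}
\newcommand{\LC}{\mathcal{L}}
\newcommand{\QC}{\mathcal{Q}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title{On resolvent conditions for $m$-isometric semigroups, and $m$-isometric cogenerators}
\author{Claude}
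\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Rydhe characterized the generators of $m$-isometric semigroups, and for $m=2$ their cogenerators, by a dissipativity inequality. We show that no such inequality needs to be assumed: A densely defined $m$-skew-symmetric operator is a generator as soon as its resolvent is bounded on $1+i\ZB$. Consequently, for every $m$, an $m$-isometry $T$ is a cogenerator if and only if $T-I$ has dense range and $T$ satisfies the Kreiss condition along one horocycle. We determine, up to a constant factor, the largest quasicontractivity parameter compatible with a given resolvent bound. For $m=2$, we describe the measures in the functional model by a one-box condition. The characterizations extend to $m$-concave operators precisely when $m$ is odd.
\end{abstract}

\section{Introduction}

In what follows, $\HC$ and $\EC$ are complex Hilbert spaces, and $\LC=\LC(\HC)$ is the algebra of bounded operators on $\HC$. An \textit{operator} $A$ is linear, and has a domain $D(A)\subseteq\HC$ which need not be dense. Its resolvent set $\rho(A)$ consists of those $\lambda\in\CB$ for which $R(\lambda)=(\lambda-A)^{-1}$ exists in $\LC$. Any hypothesis on $\|R(\lambda)\|$ includes the assumption that $\lambda\in\rho(A)$, and hence that $A$ is closed.

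For $T\in\LC$, an operator $A$, and $y\in D(A^m)$, put
\[
\beta_m(T)=\sum_{j=0}^m(-1)^{m-j}\binom mjT^{*j}T^j,\qquad
\alpha_m^A(y)=\sum_{j=0}^m\binom mj\langle A^jy,A^{m-j}y\rangle .
\]
One calls $T$ \textit{$m$-isometric} if $\beta_m(T)=0$, and \textit{$m$-concave} if $\beta_m(T)\le0$. The same terms apply to a $C_0$-semigroup $(T_t)_{t\ge0}$ if they apply to each $T_t$. The operator $A$ is \textit{$m$-skew-symmetric} if $\alpha_m^A=0$. If $A$ generates $(T_t)_{t\ge0}$ and $1\in\rho(A)$, then $T=(A+I)(A-I)^{-1}$ is the \textit{cogenerator}.

The theory of $m$-isometries goes back to Agler \cite{Ag}, and Agler and Stankus \cite{AS}. A given $C_0$-semigroup is $m$-isometric exactly when its generator is $m$-skew-symmetric, and exactly when it has an $m$-isometric cogenerator. See Gallardo-Guti\'errez and Partington \cite{GP} for $m=2$, and Berm\'udez, Bonilla and Zaway \cite{BBZ} for general $m$. This leaves the problem of deciding when there is a semigroup in the first place. By the work of Sz.-Nagy and Foias \cite[Section~III.8]{SNF}, an isometry $T$ is a cogenerator whenever $T-I$ is injective. Rydhe \cite{Ry} showed that this fails for $2$-isometries. He also proved that every $m$-isometric semigroup is \textit{quasicontractive}, meaning that $\|T_t\|\le e^{wt}$ for some \textit{parameter} $w\ge0$. The generators are therefore the $m$-skew-symmetric operators that satisfy the hypotheses of the Lumer--Phillips theorem, including
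\begin{equation}\label{eq:Diss}
\Re\langle Ay,y\rangle\le w\|y\|^2,\quad y\in D(A),
\end{equation}
see \cite[Theorem~1.1]{Ry}. For $m=2$, he used a functional model to obtain a corresponding description of the cogenerators \cite[Theorems~1.2 and~1.3]{Ry}.

The Lumer--Phillips hypotheses amount to the exact estimate $\|R(\lambda)\|\le(\Re\lambda-w)^{-1}$, which produces a semigroup regardless of skew-symmetry. Our first main result is that $m$-skew-symmetry allows one to replace this estimate by mere boundedness. Say that $\Lambda\subset\CB$ is a \textit{test set} if
\[
\inf_{\lambda\in\Lambda}\Re\lambda>0,\qquad\text{and}\qquad\sup_{\xi\in\RB}\dist(i\xi,\Lambda)<\infty .
\]
Examples are $1+i\ZB$, and any vertical line in the open right half-plane.

\begin{thm}\label{thm:Gen}
Let $m\in\ZB_{\ge1}$, and let $\Lambda$ be a test set. The following conditions are together necessary and sufficient for an operator $A$ to generate an $m$-isometric semigroup:
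\begin{enumerate}[(i)]
\item $D(A)$ is dense.
\item $\alpha_m^A=0$.
\item $\sup_{\lambda\in\Lambda}\|R(\lambda)\|<\infty$.
\end{enumerate}
\end{thm}

For $m\ge2$, condition $(i)$ cannot be omitted, and test sets are the only sets with $\inf\Re\Lambda>0$ for which the theorem is true (Section~\ref{sec:Examples}). Without $(ii)$, even the Kreiss condition $\|R(\lambda)\|\le C/\Re\lambda$ on the whole right half-plane does not produce a semigroup (Example~\ref{ex:Even}).

Since a resolvent bound forces \eqref{eq:Diss}, one may ask how large $w$ can be. Let $\Omega_m(K)$ be the smallest $w$ such that every $m$-isometric semigroup with
\begin{equation}\label{eq:ResBound}
\|R(\lambda)\|\le K,\quad\Re\lambda\ge1,
\end{equation}
is quasicontractive with parameter $w$. We determine this quantity up to a factor depending only on $m$:

\begin{thm}\label{thm:Optimal}
Let $m\in\ZB_{\ge2}$, $d=\lfloor m/2\rfloor$, and $\kappa=2d(d+1)$. Then $\Omega_m(K)\le\sqrt\kappa\,e^{\kappa K^2}$ for all $K\ge1$. Moreover,
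\[
\Omega_m(K)\asymp\exp\left(\kappa\big(K^2-\gamma K^{2/3}\big)\right),\quad K\to\infty,
\]
where $\gamma=\gamma(d)$ is the explicit constant \eqref{eq:gamma}.
\end{thm}

For $m=2,3$ we have $\gamma=0$, so that $\Omega_m(K)\asymp e^{4K^2}$. For $m=4,5$, the constants are $\kappa=12$ and $\gamma=2e^{-2}(3\pi^2)^{1/3}$.

The map $\psi(\lambda)=(\lambda-1)/(\lambda+1)$ takes the line $\Re\lambda=a>0$ onto the horocycle
\[
\Gamma_a=\{z\in\DB;\ 1-|z|^2=a|1-z|^2\}
\]
in the unit disc $\DB$. This leads to a description of cogenerators for all $m$:

\begin{thm}\label{thm:CoGen}
Let $m\in\ZB_{\ge1}$ and $a>0$. For an $m$-isometry $T\in\LC$, the following are equivalent:
\begin{enumerate}[(i)]
\item $T$ is the cogenerator of a $C_0$-semigroup.
\item $T-I$ is injective, and for some $w\ge0$,
\begin{equation}\label{eq:DissCoGen}
\|Tx\|^2-\|x\|^2\le w\|(T-I)x\|^2,\quad x\in\HC .
\end{equation}
\item $T-I$ has dense range, and $\sup_{z\in\Gamma_a}(1-|z|)\|(I-zT)^{-1}\|<\infty$.
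\end{enumerate}
\end{thm}

For $m=2$, the equivalence $(i)\Leftrightarrow(ii)$ is Rydhe's theorem. Its extension to all $m$ turns out to be short, because the domain of a maximal dissipative operator with non-empty resolvent set is automatically dense. The substance of Theorem~\ref{thm:CoGen} lies in condition $(iii)$.

When $m=2$, the answer can be made completely explicit. By theorems of Richter \cite{Ri} and Olofsson \cite{Ol}, a $2$-isometry is, apart from a unitary summand, equivalent to the shift $M_z$ on a Dirichlet space $\DC_\mu^2(\EC)$. Here $\mu$ is a positive operator-valued measure on the unit circle $\TB$. In \cite[Theorem~1.4]{Ry} it is shown that $M_z$ is a cogenerator if and only if a certain embedding inequality holds for all polynomials. The semigroup then consists of the multiplications by $\phi_t(z)=\exp(t(z+1)/(z-1))$. We identify the measures in question, using the partition of $\TB\setminus\{1\}$ into the arcs
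\[
I_n=\{e^{i\theta};\ n\le\cot(\theta/2)<n+1\}=\psi\big(i[n,n+1)\big),\quad n\in\ZB .
\]

\begin{thm}\label{thm:Measures}
For a positive $\LC(\EC)$-valued measure $\mu$ on $\TB$, the following are equivalent:
\begin{enumerate}[(i)]
\item $M_z$ is the cogenerator of a $C_0$-semigroup on $\DC_\mu^2(\EC)$.
\item $M_{\phi_t}$ is bounded on $\DC_\mu^2(\EC)$ for some $t>0$.
\item $\mu(\{1\})=0$, and $\|\mu(I_n)\|=O(n^{-4})$ as $|n|\to\infty$.
\end{enumerate}
\end{thm}

The implication $(ii)\Rightarrow(i)$ was proved in \cite{Ry} for $\EC=\CB$, and left open in general \cite[Remark~4.1]{Ry}. As for $(iii)$, the closest result known to us is due to Ghara and Patra \cite{GhP}. They treat arbitrary singular inner multipliers, and give an explicit criterion for the scalar measures $|h(\zeta)|^2|\mathrm d\zeta|$ with $h'\in H^\infty$.

Finally, \cite[Section~6]{Ry} leaves open whether $m$-concave semigroups must be quasicontractive. This depends on the parity of $m$:

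\begin{thm}\label{thm:Concave}
If $m$ is odd, then every $m$-concave semigroup is quasicontractive, and Theorems~\ref{thm:Gen} and~\ref{thm:CoGen} remain valid with $m$-concavity in place of $m$-isometricity, and $\alpha_m^A\le0$ in place of $\alpha_m^A=0$. If $m$ is even, then all three assertions are false.
\end{thm}

Our method is to study the function $p(t)=\|u(t)\|^2$, where $u$ is a smooth solution of $u'=Au$. A resolvent bound gives a Hardy inequality with weight $p(t)e^{-2t}$. This step is borrowed from proofs of the Gearhart--Pr\"uss theorem, in particular those of Helffer and Sj\"ostrand \cite{HS}, and Wei \cite{We}. In those works the semigroup is given, and the inequality controls large times. We use it at $t=0$. The sign of $p^{(m)}$ limits $p$ to linear growth near the origin, and since $\int_0^1\mathrm dt/t$ diverges, the Hardy inequality then prevents $p(0)$ from being small. The sharp constants come from Gaussian quadrature.

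Section~\ref{sec:Prelim} collects the tools that we need. Theorems~\ref{thm:Gen} and~\ref{thm:Optimal} are proved in Section~\ref{sec:Semigroups}, and Theorems~\ref{thm:CoGen} and~\ref{thm:Measures} in Section~\ref{sec:Cogenerators}. Section~\ref{sec:Examples} contains examples. In Section~\ref{sec:Concave} we prove Theorem~\ref{thm:Concave}, and give a substitute generation theorem for even $m$.

\section{Notation and preliminaries}\label{sec:Prelim}

The letter $C$ denotes a positive constant which may change from line to line. We write $f\lesssim g$ for $f\le Cg$, and $f\asymp g$ for $f\lesssim g\lesssim f$.

\subsection{$m$-isometries, and Cayley transforms}\label{subsec:Cayley}

The formula $T=(A+I)(A-I)^{-1}=I-2R(1)$ is a bijection from the operators $A$ with $1\in\rho(A)$ to the operators $T\in\LC$ with $T-I$ injective. Its inverse is given by $D(A)=(T-I)\HC$ and $A(T-I)x=(T+I)x$. Since $\Re\langle(T+I)x,(T-I)x\rangle=\|Tx\|^2-\|x\|^2$, the conditions \eqref{eq:Diss} and \eqref{eq:DissCoGen} correspond to each other. By \cite[Lemma~2.1]{Ry},
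\begin{equation}\label{eq:BetaAlpha}
\langle\beta_m(T)x,x\rangle=2^m\alpha_m^A\big((A-I)^{-m}x\big),\quad x\in\HC .
\end{equation}

If $T$ is $m$-concave, then $T^{*k}T^k\le\sum_{j<m}\binom kj\beta_j(T)$, see \cite[Proposition~6.2]{Ry}. Hence, with constants depending only on $m$ and an upper bound for $\|T\|$,
\begin{equation}\label{eq:Growth}
\|T^k\|^2\lesssim(1+k)^{m-1},\qquad\|(I-zT)^{-1}\|\lesssim(1-|z|)^{-m},\quad z\in\DB .
\end{equation}
For $z=\psi(\lambda)$ one has $(\lambda-A)(I-T)=(1+\lambda)(I-zT)$. So if $1\in\rho(A)$ and $\alpha_m^A\le0$, then $\rho(A)$ contains the open right half-plane, where
\begin{equation}\label{eq:Resolvent}
R(\lambda)=\frac{1-z}2(I-T)(I-zT)^{-1},\quad z=\psi(\lambda).
\end{equation}

The sesquilinear forms associated with $\alpha_m^A$ satisfy
\[
\alpha_{m+1}^A(y_1,y_2)=\alpha_m^A(Ay_1,y_2)+\alpha_m^A(y_1,Ay_2).
\]
By induction, $\alpha_m^{A+i\xi}=\alpha_m^A$ for $\xi\in\RB$. Also, $\alpha_m^A=0$ implies $\alpha_{m+1}^A=0$.

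\subsection{$C_0$-semigroups}\label{subsec:Semigroups}

Our general reference is \cite{EN}. By the Lumer--Phillips theorem, a densely defined operator generates a quasicontractive semigroup with parameter $w$ if and only if it satisfies \eqref{eq:Diss} and has a resolvent point $\lambda>w$.

A $C_0$-semigroup with generator $A$ is $m$-isometric if and only if $\alpha_m^A=0$, and $m$-concave if and only if $\alpha_m^A\le0$, see \cite[Theorem~2.1]{BBZ} and \cite[Theorem~1.1 and Proposition~6.1]{Ry}. In both cases $\|T_t\|$ grows at most polynomially, by \eqref{eq:Growth} applied to $T_1$. Therefore $R(\lambda)=\int_0^\infty e^{-\lambda t}T_t\diff t$ is bounded on every half-plane $\Re\lambda\ge a>0$.

\subsection{Hardy inequalities}\label{subsec:Hardy}

Write $E(p)=\int_0^\infty p(t)e^{-2t}\diff t$. To a continuous function $p\ge0$ on $[0,\infty)$ with $E(p)<\infty$ we associate
\[
\omega(t)=p(t)e^{-2t},\qquad F(t)=\int_t^\infty\omega(s)\diff s,\qquad J(p)=\int_0^\infty\frac{F(t)^2}{\omega(t)}\diff t,
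\]
where $0/0=0$. Let $\|\cdot\|_\omega$ be the norm of $L^2(0,\infty;\omega\diff t)$. We denote by $K(p)\in[0,\infty]$ the best constant in the Hardy inequality
\[
\|v\|_\omega\le K(p)\|g\|_\omega,\qquad v(t)=\int_0^tg(s)\diff s,
\]
where $g$ ranges over bounded measurable functions with compact support.

\begin{lem}\label{lem:JK}
If $E(p)=1$, then $J(p)\le K(p)^2$.
\end{lem}
\begin{proof}
Take $g=\one_{[0,N]}F/(\omega+1/N)$, and let $Y=\int gF=\int v\omega$. Since $g\omega\le F$,
\[
Y^2\le\|v\|_\omega^2\le K(p)^2\|g\|_\omega^2\le K(p)^2Y .
\]
Thus $Y\le K(p)^2$, and $Y$ increases to $J(p)$ as $N\to\infty$.
\end{proof}

\begin{lem}\label{lem:Split}
Let $p>0$ and $0\le\tau\le\tau'$. Suppose that $p(s+t)\le B(1+t)^kp(s)$ for $s\ge\tau'$, $t\ge0$. If $g$ vanishes on $[0,\tau)$, then
\[
\|v\|_\omega^2\le C\Big(1+E(p)\int_\tau^{\tau'}\frac{\mathrm dt}{\omega(t)}\Big)\|g\|_\omega^2,
\]
where $C$ depends only on $B$ and $k$.
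\end{lem}
\begin{proof}
If $g$ is supported in $[\tau,\tau']$, then $|v|^2\le\|g\|_\omega^2\int_\tau^{\tau'}\omega^{-1}$ everywhere. If $g$ is supported in $[\tau',\infty)$, then $v=\int_0^\infty g(\cdot-t)\diff t$, and $\|g(\cdot-t)\|_\omega^2\le B(1+t)^ke^{-2t}\|g\|_\omega^2$, so Minkowski's inequality applies. A general $g$ is a sum of two such functions.
\end{proof}

Suppose that $p>0$, and that $\sup_sp(s+t)/p(s)$ is bounded by a polynomial in $t$. Then right translation is a $C_0$-semigroup $(S_t^p)_{t\ge0}$ on $L^2(0,\infty;p\diff s)$, with
\begin{equation}\label{eq:Shift}
\|S_t^pf\|^2=\int_0^\infty|f(s)|^2p(s+t)\diff s,\qquad\|S_t^p\|^2=\sup_{s\ge0}\frac{p(s+t)}{p(s)} .
\end{equation}
It is $m$-isometric if $p$ is a polynomial of degree less than $m$, as in \cite[Section~4]{BBZ}, and $m$-concave if $p^{(m)}\le0$ on $(0,\infty)$. For $\Re\lambda\ge1$, its resolvent satisfies $|R(\lambda)f(s)|\le e^{-s}\int_0^se^t|f(t)|\diff t$. Hence \eqref{eq:ResBound} holds with $K=K(p)$.

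\subsection{A quadrature formula}\label{subsec:Quad}

Fix $d\in\ZB_{\ge1}$, and let $\kappa=2d(d+1)$. In terms of Laguerre polynomials \cite[Section~5.1]{Sz}, define
\[
r(t)=L_{d-1}^{(2)}(2t)/L_{d-1}^{(2)}(0).
\]
Then $r(0)=1$, and $E(t^2rq)=0$ for polynomials $q$ of degree less than $d-1$. The zeros $t_1<\dots<t_{d-1}$ of $r$ are positive and simple, so $r'(0)\le0$. Orthogonality gives $E(tr^2)=E(tr)$. Since $L_{d-1}^{(2)}=\sum_{k<d}L_k^{(1)}$, we have $\int_0^\infty xL_{d-1}^{(2)}(x)e^{-x}\diff x=1$. Together with $L_{d-1}^{(2)}(0)=\kappa/4$, this yields
\[
E(tr^2)=1/\kappa .
\]
For $1\le j\le d-1$, put
\[
\ell_j(t)=\left(\frac{t\,r(t)}{t_jr'(t_j)(t-t_j)}\right)^2,\qquad b_j=E(\ell_j)>0 .
\]
Sums over $j$ without stated limits have this range, and are empty if $d=1$. The following is a rule of the classical Gauss--Radau type.

\begin{lem}\label{lem:Quad}
There are $b_0,b_\infty>0$ such that, for polynomials $p$ of degree at most $2d$,
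\begin{equation}\label{eq:Quad}
E(p)=\frac{p'(0)}\kappa+b_0p(0)+\sum_jb_jp(t_j)+b_\infty p^{(2d)}(0).
\end{equation}
If instead $p\in C^{2d}[0,\infty)$, $p\ge0$, and $p^{(2d)}\ge0$, then $p'(0)\le\kappa E(p)$.
\end{lem}
\begin{proof}
Let $q$ be the polynomial of degree at most $2d-1$ for which $q=p$ and $q'=p'$ at $0,t_1,\dots,t_{d-1}$. Then
\[
q=\Big(p(0)+\big(p'(0)-2r'(0)p(0)\big)t\Big)r^2+\sum_jp(t_j)\ell_j+t^2r\tilde q,
\]
where $\deg\tilde q<d-1$. Hence $E(q)$ equals the first three terms on the right of \eqref{eq:Quad}, with $b_0=E(r^2)-2r'(0)/\kappa$. Both assertions now follow from the remainder formula for Hermite interpolation,
\[
p(t)-q(t)=\frac{p^{(2d)}(\xi_t)}{(2d)!}\,t^2\prod_j(t-t_j)^2,\quad\text{for some }\xi_t\ge0 .\qedhere
\]
\end{proof}

\subsection{Function spaces}

A positive $\LC(\EC)$-valued measure $\mu$ assigns a bounded positive operator to each Borel subset of $\TB$, in such a way that $\langle\mu(\cdot)x,x\rangle$ is a measure for every $x\in\EC$. Let $P_\mu(z)=\frac1{2\pi}\int_\TB\frac{1-|z|^2}{|\zeta-z|^2}\diff\mu(\zeta)$. The space $\DC_\mu^2(\EC)$ consists of the analytic functions $f:\DB\to\EC$ for which $\|f\|_\mu^2=\|f\|_{H^2}^2+\DC_\mu(f)$ is finite. Here $H^2$ is the Hardy space, and
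\[
\DC_\mu(f)=\frac1\pi\int_\DB\langle P_\mu(z)f'(z),f'(z)\rangle\diff x\diff y,\quad z=x+iy .
\]
By \cite[Theorems~1.2 and~1.4, and Section~4]{Ry}, $M_z$ is a cogenerator on this space if and only if
\begin{equation}\label{eq:Embedding}
\int_\TB\langle\mathrm d\mu\,g,g\rangle\lesssim\|(1-z)g\|_\mu^2
\end{equation}
for all $\EC$-valued polynomials $g$, and in that case every $M_{\phi_t}$ is bounded.

Replacing $P_\mu(z)$ by $(1-|z|^2)/|\zeta-z|^2$ gives the local Dirichlet integral $\DC_\zeta(f)$. We need the following results of Richter and Sundberg \cite{RS}, see also \cite[Chapter~7]{Primer}: One has $\DC_1(\phi_t)=\infty$ for $t>0$, and if $f$ is analytic near $\overline\DB$, then
\begin{align}
\DC_\zeta(f)&=\Big\|\frac{f-f(\zeta)}{z-\zeta}\Big\|_{H^2}^2,\label{eq:Douglas}\\
\DC_\zeta(\phi_tf)&=\DC_\zeta(f)+\frac{2t}{|1-\zeta|^2}|f(\zeta)|^2,\quad\zeta\ne1 .\label{eq:RS}
\end{align}
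These are stated for scalar $f$. By taking coordinates, \eqref{eq:Douglas} extends to $\EC$-valued polynomials.

\section{$m$-isometric semigroups}\label{sec:Semigroups}

A resolvent bound suffices for solving the Cauchy problem with smooth data, by the usual Laplace inversion. Part $(c)$ below is the inequality from \cite{HS} mentioned in the introduction.

\begin{lem}\label{lem:Orbit}
Suppose that $A$ satisfies \eqref{eq:ResBound}, and let $m\in\ZB_{\ge1}$, $y\in D(A^{m+2})$. Then there exists $u\in C^m([0,\infty);\HC)$, with $u(0)=y$, such that $u$ and $p=\|u\|^2$ have the following properties:
\begin{enumerate}[(a)]
\item $u(t)\in D(A^m)$, and $p^{(j)}(t)=\alpha_j^A(u(t))$ for $0\le j\le m$.
\item $E(p)<\infty$, and $R(\lambda)y=\int_0^\infty e^{-\lambda t}u(t)\diff t$ for $\Re\lambda\ge1$.
\item $K(p)\le K$.
\end{enumerate}
\end{lem}
\begin{proof}
By a Neumann series, $R(\lambda)$ is bounded for $\Re\lambda\ge b$, where $b\in(0,1)$ is close to $1$. With $N=m+2$, define
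\[
u(t)=\sum_{j=0}^{N-1}\frac{t^j}{j!}A^jy+\frac1{2\pi i}\int_{\Re\lambda=b}\frac{e^{\lambda t}}{\lambda^N}R(\lambda)A^Ny\diff\lambda .
\]
We may differentiate $m$ times under the integral, and $\|u^{(j)}(t)\|=O(e^{bt})$ for $j\le m$. Closing the contour to the right gives $u(0)=y$. Since $A$ is closed, the identities
\[
AR(\lambda)=\lambda R(\lambda)-I,\qquad\frac1{2\pi i}\int_{\Re\lambda=b}\frac{e^{\lambda t}}{\lambda^N}\diff\lambda=\frac{t^{N-1}}{(N-1)!}
\]
show that $u(t)\in D(A)$ and $Au=u'$. Taking difference quotients, and using closedness again, we get $Au^{(j)}=u^{(j+1)}$ for $j<m$. Thus $u^{(j)}=A^ju$, and $(a)$ is Leibniz' rule.

Let $v$ be a scalar Lipschitz function which is eventually constant, and denote Laplace transforms by hats. Integration by parts gives
\[
(\lambda-A)\widehat{vu}(\lambda)=v(0)y+\widehat{v'u}(\lambda),\quad\Re\lambda\ge1 .
\]
The choice $v=1$ proves $(b)$. If $v(0)=0$, then $\|\widehat{vu}\|\le K\|\widehat{v'u}\|$ on the line $\Re\lambda=1$. By Plancherel's theorem, $\|v\|_\omega\le K\|v'\|_\omega$, which is $(c)$.
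\end{proof}

The next lemma is the core of the argument.

\begin{lem}\label{lem:Core}
Let $p\in C^{2d}[0,\infty)$ satisfy $p\ge0$, $p^{(2d)}\ge0$, $p(0)>0$, and $E(p)=1$. Then
\[
\frac{p'(0)}{p(0)}\le\frac\kappa{p(0)}\le2\sqrt\kappa\,e^{\kappa J(p)} .
\]
\end{lem}
\begin{proof}
Lemma~\ref{lem:Quad}, applied to $p(t+\cdot)$, gives $p'(t)\le\kappa e^{2t}F(t)$. At $t=0$ this is the first inequality. It also shows that $\omega'\le\kappa F$. Since $F'=-\omega$,
\[
(\omega^2+\kappa F^2)'=2\omega(\omega'-\kappa F)\le0 .
\]
Hence $\omega^2\le\kappa(s^2-F^2)$, where $s=(1+p(0)^2/\kappa)^{1/2}>1$. Substituting $x=F(t)$,
\begin{align*}
\kappa J(p)\ge\int_0^\infty\frac{F^2\omega}{s^2-F^2}\diff t&=\int_0^1\frac{x^2}{s^2-x^2}\diff x\\
&=\frac s2\log\frac{(s+1)^2}{s^2-1}-1\ge\log\frac{2\sqrt\kappa}{p(0)}-1 .
\end{align*}
Therefore $\kappa/p(0)\le\frac e2\sqrt\kappa\,e^{\kappa J(p)}$.
\end{proof}

We also note that, for $p\in C^k[0,\infty)$,
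\begin{equation}\label{eq:Sign}
p\ge0\ \text{ and }\ p^{(k)}\le0\quad\Longrightarrow\quad p^{(k-1)}\ge0 .
\end{equation}
Indeed, $p^{(k-1)}$ would otherwise stay below a negative constant from some point on, and $p$ would eventually be negative.

The lemmas combine into a generation theorem which requires only a sign condition on $\alpha_m^A$. For $m=1$, this condition would be ordinary dissipativity.

\begin{thm}\label{thm:HigherLP}
Let $m\in\ZB_{\ge2}$, $d=\lfloor m/2\rfloor$, and $\kappa=2d(d+1)$. If $A$ is densely defined, satisfies \eqref{eq:ResBound}, and $(-1)^m\alpha_m^A\ge0$, then $A$ generates a $C_0$-semigroup which is quasicontractive with parameter $\sqrt\kappa\,e^{\kappa K^2}$.
\end{thm}
\begin{proof}
Let $y\in D(A^{m+2})$ be non-zero, and take $p$ from Lemma~\ref{lem:Orbit}. After scaling $y$, we may assume that $E(p)=1$. We have $(-1)^mp^{(m)}\ge0$, and so $p^{(2d)}\ge0$, by \eqref{eq:Sign} if $m$ is odd. Lemma~\ref{lem:JK} gives $J(p)\le K^2$. By Lemma~\ref{lem:Core},
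\[
\Re\langle Ay,y\rangle=\tfrac12p'(0)\le\sqrt\kappa\,e^{\kappa K^2}\|y\|^2 .
\]
Since $R(1)$ has dense range, so do its powers. Hence $D(A^{m+2})=R(1)D(A^{m+1})$ is dense in $D(A)$ for the graph norm, and the inequality holds on $D(A)$. The Lumer--Phillips theorem finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Gen}}

The necessity of the conditions was noted in Subsection~\ref{subsec:Semigroups}. For the converse, we pass from a test set to a half-plane.

\begin{lem}\label{lem:Test}
If $\alpha_m^A\le0$, and $R(\lambda)$ is bounded on a test set $\Lambda$, then \eqref{eq:ResBound} holds for some $K$.
\end{lem}
\begin{proof}
Let $a=\inf\Re\Lambda$, and fix $N>\sup_\xi\dist(i\xi,\Lambda)$. Given $\lambda$ with $\Re\lambda\ge1$, choose $\lambda_0=\sigma+i\xi\in\Lambda$ with $|\lambda_0-i\Im\lambda|\le N$. Then $a\le\sigma\le N$. The operator $B=(A-i\xi)/\sigma$ has $\alpha_m^B\le0$ and $1\in\rho(B)$. By \eqref{eq:BetaAlpha}, its Cayley transform $V=I-2\sigma R(\lambda_0)$ is $m$-concave, and $\|V\|$ is bounded independently of $\lambda$. Applying \eqref{eq:Resolvent} to $B$, we find that $\lambda\in\rho(A)$, and
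\[
R(\lambda)=\frac{1-z}{2\sigma}(I-V)(I-zV)^{-1},\qquad z=\frac{\lambda-\lambda_0}{\lambda+\overline{\lambda_0}} .
\]
Here $1-|z|^2\ge4a\Re\lambda/(\Re\lambda+N)^2$, so \eqref{eq:Growth} gives $\|R(\lambda)\|\lesssim(\Re\lambda)^m$. Thus $R$ is bounded on the line $\Re\lambda=1$, and has polynomial growth to the right of it. The Phragm\'en--Lindel\"of principle yields \eqref{eq:ResBound}.
\end{proof}

Now assume $(i)$--$(iii)$. Since $\alpha_{m+1}^A=0$, Lemma~\ref{lem:Test} and Theorem~\ref{thm:HigherLP} show that $A$ generates a $C_0$-semigroup. It is $m$-isometric by $(ii)$.\qed

\subsection{Proof of Theorem~\ref{thm:Optimal}}

The first assertion is contained in Theorem~\ref{thm:HigherLP}. In the proof of the second, all implied constants depend only on $d$.

Let $\QC$ be the set of polynomials $p$ of degree at most $2d$ such that $p\ge0$ on $[0,\infty)$ and $E(p)=1$. This is a compact subset of a finite-dimensional space, on which we fix a norm $\|\cdot\|$. For $p\in\QC$, let $G_p(t)=e^{2t}F(t)^2$, so that $J(p)=\int_0^\infty G_p/p$. Nearly extremal polynomials will be close to
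\[
p_*(t)=\kappa\,t\,r(t)^2\in\QC .
\]
The constant in the theorem is
\begin{equation}\label{eq:gamma}
\gamma=3\sum_{j=1}^{d-1}\Big(\frac{b_jc_j^2}4\Big)^{1/3},\qquad\text{where}\quad c_j=\frac{\pi\,G_{p_*}(t_j)}{\sqrt{p_*''(t_j)/2}} .
\end{equation}
For instance, if $d=2$, then $r=1-2t/3$, $t_1=3/2$, $b_1=1/9$, and $c_1=4\sqrt2\,\pi e^{-3}$.

Let $\tau=t_1/2$ and $\tau'=2t_{d-1}$, or $\tau=\tau'=1$ if $d=1$. Fix disjoint closed intervals $U_j\subset(\tau,\tau')$, centred at $t_j$, on which $p_*''>0$.

\begin{lem}\label{lem:Asymptotics}
Let $p\in\QC$ be positive on $[0,\infty)$ and sufficiently close to $p_*$, and put $\eta_j=\min_{U_j}p$. Then $p(t)\asymp p(0)+t$ on $[0,\tau]$, and
\begin{align*}
\int_0^\tau\frac{G_p}p\diff t&=\frac{\log(1/p(0))}{p'(0)}+O(1),\\
\int_\tau^{\tau'}\frac{G_p}p\diff t&=\sum_j\frac{c_j+O(\|p-p_*\|)}{\sqrt{\eta_j}}+O(1).
\end{align*}
Moreover, $\eta_j=p(t_j)+O(\|p-p_*\|^2)$.
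\end{lem}
\begin{proof}
On $[0,\tau]$, the polynomial $(p(t)-p(0))/t$ is close to $\kappa r^2$, and hence bounded above and below. This gives $p(t)\asymp p(0)+t$. Since $G_p(t)=1+O(t)$, it follows that
\[
\frac{G_p(t)}{p(t)}=\frac1{p(0)+p'(0)t}+O(1),\quad0\le t\le\tau .
\]
Integration proves the first formula.

On $U_j$, the function $p''$ is bounded below by a positive constant, and $p$ attains its minimum at a point $s_j=t_j+O(\|p-p_*\|)$. This proves the last assertion. Introduce the variable $x=\operatorname{sgn}(t-s_j)\sqrt{p(t)-\eta_j}$. The polynomial $(p(t)-\eta_j)/(t-s_j)^2$ is bounded below on $U_j$, so this change of variable and its inverse have uniformly bounded derivatives of each order. For a fixed small $x_0>0$, the part of $U_j$ where $|x|\le x_0$ therefore contributes
\[
\int_{-x_0}^{x_0}\frac{a_0+a_1x+O(x^2)}{\eta_j+x^2}\diff x=\frac{\pi a_0}{\sqrt{\eta_j}}+O(1),\qquad a_0=\frac{G_p(s_j)}{\sqrt{p''(s_j)/2}} .
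\]
Here $\pi a_0=c_j+O(\|p-p_*\|)$. On the remainder of $[\tau,\tau']$, $p$ is bounded below.
\end{proof}

We will use the following consequence of the inequality of arithmetic and geometric means: For $b,c,L>0$,
\begin{equation}\label{eq:AMGM}
\min_{\eta>0}\Big(Lb\eta+\frac c{\sqrt\eta}\Big)=3\Big(\frac{bc^2}4\Big)^{1/3}L^{1/3},\quad\text{attained at }\eta=\Big(\frac c{2bL}\Big)^{2/3}.
\end{equation}
Note also that the inverse of $L\mapsto L+\gamma L^{1/3}$ is $X\mapsto X-\gamma X^{1/3}+o(1)$, as $X\to\infty$.

\begin{proof}[The upper bound]
Consider an $m$-isometric semigroup satisfying \eqref{eq:ResBound}, and take $y$ and $p$ as in the proof of Theorem~\ref{thm:HigherLP}. Then $p\in\QC$ and $J(p)\le K^2$. In particular, $p$ has no zeros on $[0,\infty)$. Write $p(0)=e^{-\kappa L}$, so that $p'(0)/p(0)\le\kappa e^{\kappa L}$. It suffices to prove that, for $L$ larger than some constant,
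\begin{equation}\label{eq:JLower}
J(p)\ge L+\gamma L^{1/3}-C .
\end{equation}
Indeed, this gives $L\le K^2-\gamma K^{2/3}+C$, and we conclude as in Theorem~\ref{thm:HigherLP}.

Let $\Delta=1-p'(0)/\kappa$, and $\Delta_0=\gamma L^{-2/3}\le1/2$. By \eqref{eq:Quad},
\begin{equation}\label{eq:Delta}
\Delta=b_0p(0)+\sum_jb_jp(t_j)+b_\infty p^{(2d)}(0),
\end{equation}
and every term is non-negative.

Suppose first that $\Delta\ge\Delta_0$. By compactness of $\QC$, we have $G_p(t)\ge1-Ct$ and $p(t)\le p(0)+\kappa(1-\Delta_0)t+Ct^2$ on $[0,1]$. Hence
\[
J(p)\ge\int_0^1\frac{\mathrm dt}{p(0)+\kappa(1-\Delta_0)t}-C\ge\frac L{1-\Delta_0}-C\ge L+\gamma L^{1/3}-C .
\]

Suppose next that $\Delta<\Delta_0$. By \eqref{eq:Delta}, the numbers $p(0)$, $p'(0)-\kappa$, $p(t_j)$ and $p^{(2d)}(0)$ are $O(L^{-2/3})$. From $p(t_j\pm L^{-1/3})\ge0$ and Taylor's formula, $p'(t_j)=O(L^{-1/3})$. These $2d+1$ numbers are linear coordinates of $p-p_*$, so $\|p-p_*\|=O(L^{-1/3})$. Moreover,
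\[
\frac{\log(1/p(0))}{p'(0)}=\frac L{1-\Delta}\ge L+L\sum_jb_j\eta_j .
\]
Lemma~\ref{lem:Asymptotics} now gives
\[
J(p)\ge L+\sum_j\Big(Lb_j\eta_j+\frac{c_j-CL^{-1/3}}{\sqrt{\eta_j}}\Big)-C,
\]
and \eqref{eq:JLower} follows from \eqref{eq:AMGM}.
\end{proof}

\begin{proof}[The lower bound]
For large $L$, let $\varepsilon_j=(c_j/(2b_jL))^{2/3}$, and
\[
p=e^{-\kappa L}r^2+\theta p_*+\sum_j\varepsilon_j\ell_j,\qquad\theta=1-e^{-\kappa L}E(r^2)-\sum_jb_j\varepsilon_j .
\]
Then $p\in\QC$ is positive on $[0,\infty)$, has degree $2d-1<m$, and $\|p-p_*\|=O(L^{-2/3})$. Furthermore,
\[
p(0)=e^{-\kappa L},\qquad\frac{p'(0)}\kappa=1-\sum_jb_j\varepsilon_j+O(e^{-\kappa L}),\qquad\eta_j=\varepsilon_j+O(L^{-4/3}).
\]
On $[\tau',\infty)$ we have $p(t)\asymp t^{2d-1}$, so that $F\lesssim\omega$ there, and $\int_{\tau'}^\infty F^2/\omega=O(1)$. Write $J=J(p)=J_0+J_1$, where $J_0$ is the integral over $[0,\tau]$. By Lemma~\ref{lem:Asymptotics} and \eqref{eq:AMGM},
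\[
J=L+\gamma L^{1/3}+O(1),\qquad J_1=O(L^{1/3}),\qquad\int_\tau^{\tau'}\frac{\mathrm dt}{\omega}\lesssim J_1 .
\]

We claim that $K(p)^2\le J+C$, so that Lemma~\ref{lem:JK} is almost an equality. Let $\|g\|_\omega=1$, $g_0=g\one_{[0,\tau)}$, and $g_1=g-g_0$. Put $x_i=\|g_i\|_\omega$, and let $v,v_0,v_1$ be the primitives vanishing at $0$. As $\omega\diff t$ is a probability measure,
\[
\|v\|_\omega^2=\Big|\int v\omega\Big|^2+\min_{c\in\CB}\|v-c\|_\omega^2\le\Big|\int gF\Big|^2+2\|v_0-v_0(\tau)\|_\omega^2+2\|v_1\|_\omega^2 .
\]
By the Cauchy--Schwarz inequality, $|\int gF|\le\sqrt{J_0}\,x_0+\sqrt{J_1}\,x_1$, and
\[
\|v_0-v_0(\tau)\|_\omega^2\le\int_0^\tau\int_t^\tau\frac{\omega(t)}{\omega(s)}\diff s\diff t\le C,
\]
because $\omega(t)\asymp p(0)+t$ on $[0,\tau]$. By Lemma~\ref{lem:Split}, $2\|v_1\|_\omega^2\le Px_1^2$, where $P=CL^{1/3}$. Therefore
\[
\|v\|_\omega^2\le\big(\sqrt{J_0}\,x_0+\sqrt{J_1}\,x_1\big)^2+Px_1^2+C,\qquad x_0^2+x_1^2=1 .
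\]
This positive quadratic form has trace $J+P$ and determinant $J_0P$. Its smaller eigenvalue is thus at least $J_0P/(J+P)$, and its larger one is at most
\[
J+P-\frac{J_0P}{J+P}=J+\frac{P(J_1+P)}{J+P}=J+O(L^{-1/3}).
\]
This proves the claim, and so $K(p)^2\le L+\gamma L^{1/3}+C$.

Given a large $K$, choose $L$ so that the last right-hand side equals $K^2$. Then $L=K^2-\gamma K^{2/3}+O(1)$. The semigroup $(S_t^p)_{t\ge0}$ is $m$-isometric and satisfies \eqref{eq:ResBound}. By \eqref{eq:Shift}, $\|S_t^p\|^2\ge p(t)/p(0)$. Any quasicontractivity parameter $w$ must therefore satisfy $2w\ge p'(0)/p(0)\asymp e^{\kappa L}$.
\end{proof}

\section{$m$-isometric cogenerators}\label{sec:Cogenerators}

\subsection{Proof of Theorem~\ref{thm:CoGen}}\label{subsec:ProofCoGen}

Each of the three conditions implies that $T-I$ is injective. This needs proof only for $(iii)$. If $Tx=x$, then
\begin{equation}\label{eq:Fixed}
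(T^*-I)^mx=\beta_m(T)x=0 .
\end{equation}
As $T-I$ has dense range, $T^*-I$ is injective, and $x=0$.

We may therefore let $A$ be the operator whose Cayley transform is $T$. By Subsection~\ref{subsec:Cayley}, $\alpha_m^A=0$, and $\rho(A)$ contains the open right half-plane. Condition $(i)$ says that $A$ is a generator.

\begin{proof}[$(i)\Leftrightarrow(ii)$]
If $A$ is a generator, then its semigroup is quasicontractive, by \cite[Corollary~3.5]{Ry} or Theorem~\ref{thm:HigherLP}. So \eqref{eq:Diss} holds, and with it \eqref{eq:DissCoGen}. Conversely, assume \eqref{eq:Diss}, and let $h\perp D(A)$. For $\lambda>w$ and $y=R(\lambda)h$,
\[
0=\Re\langle h,y\rangle=\Re\langle(\lambda-A)y,y\rangle\ge(\lambda-w)\|y\|^2 .
\]
Hence $h=0$. This standard argument shows that $D(A)$ is dense, and the Lumer--Phillips theorem applies.
\end{proof}

\begin{proof}[$(i)\Leftrightarrow(iii)$]
With $z=\psi(\lambda)$, we can rewrite \eqref{eq:Resolvent} as
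\[
2zR(\lambda)=(1-z)I-(1-z)^2(I-zT)^{-1}.
\]
On $\Gamma_a$ we have $|1-z|^2\asymp1-|z|$, and $z\to1$ as $|\Im\lambda|\to\infty$. The supremum in $(iii)$ is thus finite if and only if $R$ is bounded on the line $\Re\lambda=a$, which is a test set. Since $D(A)=(T-I)\HC$, the equivalence follows from Theorem~\ref{thm:Gen}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Measures}}

The implication $(i)\Rightarrow(ii)$ was recalled together with \eqref{eq:Embedding}. In the other two, we use that
\begin{equation}\label{eq:psi}
|\psi(\lambda)-\psi(\lambda')|=\frac{2|\lambda-\lambda'|}{|1+\lambda||1+\lambda'|} .
\end{equation}

\begin{proof}[$(ii)\Rightarrow(iii)$]
Fix a unit vector $x\in\EC$, and let $\nu=\langle\mu(\cdot)x,x\rangle$. For scalar $f$, Tonelli's theorem gives $\DC_\mu(fx)=\frac1{2\pi}\int\DC_\zeta(f)\diff\nu(\zeta)$. Since $\DC_\mu(\phi_tx)<\infty$ and $\DC_1(\phi_t)=\infty$, we have $\nu(\{1\})=0$. Let $w=\|M_{\phi_t}\|^2/(2t)$. For $f$ analytic near $\overline\DB$, \eqref{eq:RS} implies
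\begin{equation}\label{eq:ScalarEmbedding}
\frac1{2\pi}\int_\TB\frac{|f(\zeta)|^2}{|1-\zeta|^2}\diff\nu(\zeta)\le w\Big(\|f\|_{H^2}^2+\frac1{2\pi}\int_\TB\DC_\zeta(f)\diff\nu(\zeta)\Big).
\end{equation}
Put $a=2w$, take $z_0\in\Gamma_a$, and let $f(z)=(1-z)/(1-\overline{z_0}z)$. Then $\|f\|_{H^2}^2=1+1/a$, and
\[
\frac{f(z)-f(\zeta)}{z-\zeta}=\frac{\overline{z_0}-1}{(1-\overline{z_0}z)(1-\overline{z_0}\zeta)} .
\]
By \eqref{eq:Douglas}, $\DC_\zeta(f)=a^{-1}|\zeta-z_0|^{-2}$. In terms of the finite number $Y=\frac1{2\pi}\int|\zeta-z_0|^{-2}\diff\nu(\zeta)$, inequality \eqref{eq:ScalarEmbedding} reads $Y\le w+\frac12+\frac12Y$. Hence $Y\le2w+1$.

Now choose $z_0=\psi(a+in)$. By \eqref{eq:psi}, $|\zeta-z_0|\lesssim(1+n^2)^{-1}$ for $\zeta\in I_n$, so $\nu(I_n)\lesssim(1+n^2)^{-2}$. The constant depends only on $w$, and taking the supremum over $x$ proves $(iii)$.
\end{proof}

\begin{proof}[$(iii)\Rightarrow(i)$]
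We verify \eqref{eq:Embedding}. Let $g$ be an $\EC$-valued polynomial, and $f=(1-z)g$. Compress $\mu$ to the finite-dimensional span of the coefficients of $g$. The compression has the form $W\diff\sigma$, where $\sigma$ is its trace and $W$ is a positive matrix function. With $h_\zeta=W(\zeta)^{1/2}f$,
\[
\int_\TB\langle\mathrm d\mu\,g,g\rangle=\sum_{n\in\ZB}\int_{I_n}\frac{\|h_\zeta(\zeta)\|^2}{|1-\zeta|^2}\diff\sigma(\zeta),\qquad2\pi\DC_\mu(f)=\int_\TB\DC_\zeta(h_\zeta)\diff\sigma(\zeta).
\]
Let $z_n=\psi(1+in)$, and $\zeta=\psi(i\xi)\in I_n$. By \eqref{eq:Douglas}, the bound for point evaluations on $H^2$, and \eqref{eq:psi},
\[
\frac{\|h_\zeta(\zeta)-h_\zeta(z_n)\|^2}{|1-\zeta|^2}\le\frac{|\zeta-z_n|^2\,\DC_\zeta(h_\zeta)}{|1-\zeta|^2(1-|z_n|^2)}=\frac{1+(\xi-n)^2}4\DC_\zeta(h_\zeta)\le\frac12\DC_\zeta(h_\zeta).
\]
Also, $|1-\zeta|^{-2}\lesssim4+n^2$ on $I_n$. It follows that
\begin{align*}
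\int_\TB\langle\mathrm d\mu\,g,g\rangle&\le2\pi\DC_\mu(f)+C\sum_{n\in\ZB}(4+n^2)\|\mu(I_n)\|\,\|f(z_n)\|^2\\
&\le2\pi\DC_\mu(f)+C\sum_{n\in\ZB}\|\Phi(1+in)\|^2,
\end{align*}
where $\Phi(\lambda)=f(\psi(\lambda))/(1+\lambda)$. The rational function $\Phi$ is the Laplace transform of a function $\varphi$ with $\int_0^\infty\|\varphi\|^2=\frac12\|f\|_{H^2}^2$, and
\[
\Phi(1+in)=\int_0^{2\pi}e^{-int}\sum_{k\ge0}e^{-t-2\pi k}\varphi(t+2\pi k)\diff t .
\]
By Parseval's identity and the triangle inequality, $\sum_n\|\Phi(1+in)\|^2\lesssim\|f\|_{H^2}^2$. This proves \eqref{eq:Embedding}.
\end{proof}

\section{Examples}\label{sec:Examples}

The first two examples are modelled on the Brownian shifts of \cite{AS}. The operators are $2$-skew-symmetric, and hence $m$-skew-symmetric for all $m\ge2$. We begin by showing that a resolvent bound, unlike \eqref{eq:Diss}, does not force the domain to be dense.

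\begin{ex}
On $L^2(0,\infty)\oplus\CB$, define $A(f,0)=(-f',-f(0))$ for $f$ in the Sobolev space $W^{1,2}(0,\infty)$. If $(f,0)\in D(A^2)$, then $f\in W^{2,2}$ and $f(0)=0$. Integrating by parts,
\[
\alpha_2^A\big((f,0)\big)=2\Re\langle f'',f\rangle+2\|f'\|^2=0 .
\]
For $\Re\lambda>0$ we have $R(\lambda)(g,c)=(f,0)$, where
\[
f(s)=ce^{-\lambda s}+\int_0^se^{-\lambda(s-t)}g(t)\diff t .
\]
Thus $\|R(\lambda)\|\le(\Re\lambda)^{-1}+(2\Re\lambda)^{-1/2}$, although $D(A)$ is not dense. So $(i)$ is needed in Theorem~\ref{thm:Gen}, and dense range cannot be replaced by injectivity in Theorem~\ref{thm:CoGen}$(iii)$.
\end{ex}

Next, the resolvent really has to be tested on a test set. We use that a direct sum of generators can only generate the direct sum of the corresponding semigroups.

\begin{ex}
For $\sigma>0$, consider the $C_0$-semigroup on $L^2(0,\infty)\oplus\CB$ given by
\[
T_t(f,c)=(S_tf+\sigma c\one_{(0,t)},c),
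\]
where $S_t$ is right translation. Since $\|T_t(f,c)\|^2=\|f\|^2+(1+\sigma^2t)|c|^2$, it is $2$-isometric. Taking Laplace transforms, we see that its generator $A_\sigma$ satisfies
\[
\|(\lambda-A_\sigma)^{-1}\|\le\frac1{\Re\lambda}+\frac\sigma{|\lambda|\sqrt{2\Re\lambda}},\quad\Re\lambda>0 .
\]
Let $\Lambda$ be a non-empty set with $a=\inf\Re\Lambda>0$, which is not a test set. Choose $\xi_k\in\RB$ with $\sigma_k=\dist(i\xi_k,\Lambda)\to\infty$, and put $A=\bigoplus_k(A_{\sigma_k}+i\xi_k)$. This operator is densely defined and $2$-skew-symmetric, and $\|R(\lambda)\|\le a^{-1}+(2a)^{-1/2}$ on $\Lambda$. It is not a generator, since the $k$th semigroup has norm $(1+\sigma_k^2)^{1/2}$ at time $1$.
\end{ex}

\begin{ex}
If $\mathrm d\mu=|1-\zeta|^s|\mathrm d\zeta|$ with $s>-1$, then $\mu(I_n)\asymp(1+|n|)^{-2-s}$. By Theorem~\ref{thm:Measures}, $M_z$ is a cogenerator if and only if $s\ge2$. The cases $s=0$, $s=1$ and $s\ge2$ appear in \cite[Section~5]{Ry}. Singular measures are covered equally well. For instance, a finite measure $\sum_{n\ge1}a_n\delta_{\psi(in)}$ gives a cogenerator if and only if $a_n=O(n^{-4})$.
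\end{ex}

\section{$m$-concave semigroups}\label{sec:Concave}

We now prove Theorem~\ref{thm:Concave}. Let $m$ be odd, and let $A$ be densely defined, with $\alpha_m^A\le0$, and with a resolvent that is bounded on a test set. Then \eqref{eq:ResBound} holds by Lemma~\ref{lem:Test}, and $(-1)^m\alpha_m^A\ge0$. Hence $A$ generates a quasicontractive semigroup, by Theorem~\ref{thm:HigherLP} if $m\ge3$, and by the Lumer--Phillips theorem if $m=1$. This semigroup is $m$-concave. Conversely, by Subsection~\ref{subsec:Semigroups}, the generator of any $m$-concave semigroup has the properties just assumed. This proves the first two assertions.

With these in hand, Subsection~\ref{subsec:ProofCoGen} applies to an $m$-concave $T$, once \eqref{eq:Fixed} is justified. If $Tx=x$, then $\langle\beta_m(T)x,x\rangle=0$. Since $\beta_m(T)\le0$, this gives $\beta_m(T)x=0$, as required.

The case of even $m$ is settled by one example:

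\begin{ex}\label{ex:Even}
For $\varepsilon>0$, let $p(s)=\varepsilon+\sqrt s$, and let $A_\varepsilon$ be the generator of $(S_t^p)_{t\ge0}$. For every even $m\ge2$ we have $p^{(m)}\le0$, so the semigroup is $m$-concave. By \eqref{eq:Shift}, $\|S_t^p\|^2=1+\sqrt t/\varepsilon$. It is therefore not quasicontractive.

On the other hand, $p(s+t)\le(1+t)p(s)$ for $s\ge1$, and
\[
E(p)\int_0^1\frac{\mathrm dt}{\omega(t)}\lesssim(1+\varepsilon)\min(2,1/\varepsilon)\lesssim1 .
\]
By Lemma~\ref{lem:Split}, $A_\varepsilon$ satisfies \eqref{eq:ResBound} with $K$ independent of $\varepsilon$. For $a>0$, the substitution $s\mapsto s/a$ shows that $A_\varepsilon$ is unitarily equivalent to $aA_{\varepsilon\sqrt a}$. Hence $A=\bigoplus_{k\ge1}A_{1/k}$ is densely defined, has $\alpha_m^A\le0$, and satisfies
\[
\|R(\lambda)\|\le\frac K{\Re\lambda},\quad\Re\lambda>0 .
\]
Yet $A$ is not a generator, since the $k$th semigroup has norm $\sqrt{1+k}$ at time $1$. Its Cayley transform is $m$-concave and satisfies condition $(iii)$ of Theorem~\ref{thm:CoGen}, but not condition $(i)$.
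\end{ex}

For even $m$, one obtains a correct statement by using square integrals in place of suprema. The condition below is one half of the general criterion of Gomilko \cite{Go}, and Shi and Feng \cite{SF}, which also involves the adjoint resolvent.

\begin{prop}
Let $m\ge2$ be even, and let $A$ be densely defined, with $1\in\rho(A)$ and $\alpha_m^A\le0$. Then $A$ generates a $C_0$-semigroup if and only if
\[
\int_\RB\|R(1+i\xi)x\|^2\diff\xi<\infty,\quad x\in\HC .
\]
\end{prop}
\begin{proof}
Necessity follows from the polynomial growth of $\|T_t\|$ and Plancherel's theorem.

Conversely, by the closed graph theorem, the integral is at most $B\|x\|^2$ for some $B$. If $\lambda,\lambda'\in1+i\RB$ and $|\lambda-\lambda'|\le1/\|R(\lambda)\|$, then the resolvent identity gives $\|R(\lambda)x\|\le2\|R(\lambda')x\|$. Squaring, and integrating over such $\lambda'$, we obtain $\|R(\lambda)\|\le2B$. By Lemma~\ref{lem:Test}, \eqref{eq:ResBound} holds.

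For $y\in D(A^{m+2})$, take $u$ and $p$ from Lemma~\ref{lem:Orbit}. By part $(b)$ and Plancherel's theorem, $E(p)\lesssim\|y\|^2$. By \eqref{eq:Sign}, $p^{(m-1)}\ge0$, so the differences of $p$ of order $m-1$ are non-negative. As $m-1$ is odd, this implies
\[
p(t)\le\sum_{j=1}^{m-1}\binom{m-1}jp(t+jh),\quad t,h\ge0 .
\]
Integrating over $0\le h\le1$ gives $p(t)\lesssim e^{2t}E(p)$, that is, $\|u(t)\|\le Ce^t\|y\|$. Differentiating the formula in $(b)$, and using the density of $D(A^{m+2})$, we get $\|R(\lambda)^k\|\le C(\lambda-1)^{-k}$ for all $\lambda>1$ and $k\ge1$. By the Hille--Yosida theorem \cite[Theorem~II.3.8]{EN}, $A$ is a generator.
\end{proof}

\end{document}
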